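\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\Po{\mathcal P}
\newcommand\Ba{\mathcal B}
\newcommand\In{\mathcal I}
\newcommand\Fl{\mathcal F}
\newcommand\Xl{\mathcal X}
\newcommand\Sl{\mathcal S}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\poly}{poly}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Ehrhart Polynomials in Arbitrary Rank]
{Ehrhart Polynomials of Matroid Polytopes\\ and Polymatroids of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

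\begin{abstract}
De Loera, Haws and K\"oppe showed that the Ehrhart polynomial of a matroid
polytope or an integral polymatroid can be computed in polynomial time when the
rank is fixed. We remove the hypothesis on the rank. For every integral
polymatroid, the computation can be done in time polynomial in the dimension,
the binary length of the rank, and the number of vertices of the base polytope.
For matroids we give a second algorithm whose running time is linear in the
number of bases, up to a fixed polynomial factor in the number of elements.
This is optimal in the oracle model. It also answers a question of De Loera,
Haws and K\"oppe.
\end{abstract}

\maketitle

\section{Introduction}

Recall that a \emph{polymatroid rank function} on $[n]=\{1,\dots,n\}$ is a
non-decreasing submodular function $\psi\colon 2^{[n]}\to\R$ with
$\psi(\emptyset)=0$. Throughout the paper $\psi$ is integer-valued, and its
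\emph{rank} is $r:=\psi([n])$. If $\psi(A)\le|A|$ for all $A$, then $\psi$ is
the rank function of a \emph{matroid}. Our matroid terminology follows
\cite{Oxley}.

We study two integral polytopes attached to $\psi$. With the notation
$x(A):=\sum_{i\in A}x_i$, the \emph{polymatroid} and its \emph{base polytope}
are
\begin{align*}
\Po(\psi)&:=\{\,x\in\R^n \mid x\ge0,\ x(A)\le\psi(A)\text{ for all }A\subseteq[n]\,\},\\
\Ba(\psi)&:=\{\,x\in\Po(\psi)\mid x([n])=r\,\}.
\end{align*}
For a matroid $M$ with rank function $\varphi$, these are the
\emph{independence matroid polytope} $\Po^\In(M)=\Po(\varphi)$ and the
\emph{matroid polytope} $\Po(M)=\Ba(\varphi)$. We write $N$ for the number of
vertices of $\Ba(\psi)$. In the matroid case $N$ is the number of bases.

The \emph{Ehrhart polynomial} of an integral polytope $\Po\subseteq\R^n$ is
$i(\Po,k):=\#(k\Po\cap\Z^n)$, and by the \emph{volume} of $\Po$ we mean its
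leading coefficient. De Loera, Haws and K\"oppe \cite[Theorem~1]{DHK} proved
that, for each fixed $r$, the Ehrhart polynomials of $\Po(M)$, $\Po^\In(M)$ and
$\Po(\psi)$ can be computed from a rank oracle in time polynomial in $n$. Our
first theorem needs no bound on the rank. Here and below, $\poly$ denotes a
polynomial whose degree and coefficients are absolute constants.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given $n$ and an evaluation oracle for
an arbitrary integral polymatroid rank function $\psi$ on $[n]$, computes the
Ehrhart polynomials (in particular, the volumes) of $\Ba(\psi)$ and $\Po(\psi)$
in time
\[
N^3\cdot\poly\bigl(n,\log(r+2)\bigr).
\]
\end{theorem}

Since $N\le\binom{n+r}{r}$, this contains the theorem of \cite{DHK}. It also
covers polymatroids whose rank is exponential in $n$ and whose base polytope
has exponentially many facets, as long as that polytope has few vertices. For
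general polytopes given by their vertices, computing the volume is \#P-hard
\cite{DyerFrieze}. Theorem~\ref{thm:main} shows that for generalized
permutohedra the same problem is solvable in polynomial time
(Corollary~\ref{cor:gp}).

The algorithm of \cite{DHK} triangulates every tangent cone. As Haws reports
\cite{Haws}, its authors raised the question whether the Ehrhart polynomial of
a matroid polytope can be computed in time polynomial in the number of bases,
whatever the rank. Haws showed that every triangulation of a tangent cone for
the uniform matroid $U^{r,n}$ has $\binom{n-2}{r-1}$ maximal cones, and he
regarded an efficient algorithm of this kind as unlikely in varying rank. The
obstruction to triangulating is real. Replace one element of an
$(r+1)$-element circuit by $n-r$ parallel elements. The resulting matroid has
only $r(n-r)+1$ bases, but one of its tangent cones is that of $U^{r,n}$.
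Theorem~\ref{thm:main} nevertheless answers the question affirmatively. Its
proof, in Section~\ref{sec:poly}, uses no triangulation.

Several exact formulas have appeared since \cite{DHK}. Ardila, Benedetti and
Doker \cite{ABD} wrote the volume as a signed sum over tuples of subsets.
Derksen and Fink \cite{DerksenFink} and Hampe \cite{Hampe} gave expansions
indexed by chains of sets, and Ashraf \cite{Ashraf} deduced a volume formula
that runs over chains of cyclic flats. The number of such chains is not
polynomial in $N$: a direct sum of $m$ copies of $U^{1,2}$ has $2^m$ bases and
$m!$ maximal chains. Explicit Ehrhart polynomials are known for paving and
split matroids \cite{Hanely,FerroniSchroter}, and Panzer \cite{Panzer} recently
expressed the linear coefficient through the Tutte polynomial. To our knowledge
no bound polynomial in $N$ was known, even for the volume of a matroid polytope.

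In the second part of the paper we determine the optimal running time in both
settings of \cite{DHK}. Put $\binom n{\le r}:=\sum_{j\le r}\binom nj$.

\begin{theorem}\label{thm:linear}
There are deterministic algorithms that, given $n$ and an evaluation oracle for
\begin{enumerate}[\rm(a)]
\item the rank function of a matroid $M$ with $N$ bases, compute the Ehrhart
polynomials of $\Po(M)$ and $\Po^\In(M)$ in time $N\cdot\poly(n)$;
\item an integral polymatroid rank function $\psi$ of rank $r$, compute the
Ehrhart polynomials of $\Ba(\psi)$ and $\Po(\psi)$ in time
$\binom n{\le r}\cdot\poly(n,\log(r+2))$.
\end{enumerate}
\end{theorem}

For comparison, the method of \cite{DHK} produces $\binom nr\binom{n-2}{r-1}$
rational functions on the input $U^{r,n}$. The following lower bounds, obtained
by standard arguments, complement Theorem~\ref{thm:linear}.

\begin{theorem}\label{thm:lower}\mbox{}
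\begin{enumerate}[\rm(a)]
\item Let $n\ge5$ and $2\le r\le n-2$. A deterministic algorithm that computes
the volume of $\Po(M)$, or of $\Po^\In(M)$, for all matroids of rank $r$ on
$[n]$ makes at least $N=\binom nr$ rank queries on the input $U^{r,n}$.
\item Computing the volume of $\Po(M)$ for the column matroid $M$ of an integer
matrix is \#P-hard. Under the Exponential Time Hypothesis there is an
$\varepsilon\in(0,\frac12)$ such that, for every fixed $r\ge1/\varepsilon$, the
problem for matrices with $r$ rows and encoding length $\ell$ cannot be solved
in time $O(\ell^{\varepsilon r})$.
\end{enumerate}
\end{theorem}

Thus Theorem~\ref{thm:linear}(a) is optimal up to the polynomial factor. So is
Theorem~\ref{thm:linear}(b), as a worst-case bound for inputs of rank at most
$r$ with $r\ge2$, because
$\binom n{\le r}\le(n+1)\binom n{\min\{r,\lfloor n/2\rfloor\}}$. One gap
remains. For general polymatroids we do not know whether the exponent $3$ in
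Theorem~\ref{thm:main} can be lowered to $1$, the value given by the lower
bound.

\section{Computing the Ehrhart Polynomials of Polymatroids}\label{sec:poly}

We work with the \emph{multivariate generating function}
$g_\Po(z):=\sum_{\alpha\in\Po\cap\Z^n}z^\alpha$. Brion's theorem expresses it
as a sum of $n!$ terms, and the terms that belong to one vertex are indexed by
the linear extensions of a poset. We sort these linear extensions into at most
$N$ classes. Within a class, all but at most $\log_2N$ elements can be summed
out by a product formula. The remaining elements are handled by dynamic
programming.

\subsection{On the Vertices and Their Posets}

An \emph{ordering} of a finite set is a word that lists each element once, and
a \emph{prefix} is the set of letters of an initial segment. For an ordering
$w=w_1\cdots w_n$ of $[n]$, let $v^w\in\Z^n$ be the vector with
$v^w(A)=\psi(A)$ for every prefix $A$ of $w$. By Edmonds' greedy theorem
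\cite{Edmonds}, the vectors $v^w$ are exactly the vertices of $\Ba(\psi)$, and
$v^w$ maximizes every linear functional $c$ with
$c_{w_1}\ge\dots\ge c_{w_n}$.

Call $A$ \emph{tight} at a vertex $v$ if $v(A)=\psi(A)$. The tight sets are
closed under union and intersection and include a maximal chain. Hence they are
the down-closed sets of a poset $Q_v$ on $[n]$; see \cite{BCT}. Consequently,
\begin{equation}\label{eq:linext}
v^w=v\quad\Longleftrightarrow\quad w\text{ is a linear extension of }Q_v .
\end{equation}
We write $<_v$ for the order of $Q_v$ and put $D_s:=\{\,a\mid a<_vs\,\}$.

Suppose that $a<_vb$ and that $b$ immediately follows $a$ in a linear extension
$w$. Let $X$ be the set of letters before $a$. Swapping $a$ and $b$ changes
only one prefix, from $X\cup\{a\}$ to $X\cup\{b\}$, and the latter is not tight
at $v$. So the swap replaces $v$ by
\begin{equation}\label{eq:swap}
v+\lambda(e_b-e_a),\qquad\text{where }\lambda=\psi(X\cup\{b\})-v(X\cup\{b\})>0 .
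\end{equation}

\begin{example}[The root polytope]\label{ex:root}
We use the following example throughout this section. Let $n\ge4$, let
$\psi([n])=n$, and let $\psi(A)=|A|+1$ for $\emptyset\ne A\subsetneq[n]$. The
base polytope has the $N=n(n-1)$ vertices $\mathbf 1+e_i-e_j$ with $i\neq j$,
and it has $2^n-2$ facets. At $v=\mathbf 1+e_1-e_n$ the poset is given by
$1<_vs<_vn$ for $2\le s\le n-1$.
\end{example}

\begin{lemma}\label{lem:enum}
The vertices $v$ of $\Ba(\psi)$ and their posets $Q_v$ can be listed in time
$N\cdot\poly(n,\log(r+2))$.
\end{lemma}

\begin{proof}
Given $w$, we find $Q_v$ for $v=v^w$ as follows. For $s=w_j$, start with
$A=\{w_1,\dots,w_j\}$. For $i=j-1,\dots,1$, delete $w_i$ from $A$ if the
resulting set is tight. By induction $A=\{w_1,\dots,w_i\}\cup D_s\cup\{s\}$
before step $i$, so the final set is $D_s\cup\{s\}$.

Any two orderings are connected by swaps of adjacent letters. In a linear
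extension of $Q_v$, swapping adjacent incomparable letters does not change the
vertex. Adjacent comparable letters $a,b$ form a cover relation, and swapping
them gives a vertex on the ray in \eqref{eq:swap}. This ray contains only one
vertex besides $v$. So it is enough to try, for each cover relation, one linear
extension in which $a$ and $b$ are adjacent. Such an extension is obtained by
listing $D_b\setminus\{a\}$ first, then $a$ and $b$. A graph search now finds
all vertices.
\end{proof}

The next notion ties the complexity of a single poset $Q_v$ to the global
quantity $N$. It is a version of the matchings without alternating cycles that
occur in the study of the jump number \cite{ChatyChein}.

\begin{definition}
A \emph{linkage} of $Q_v$ is a set $L$ of pairwise disjoint pairs $(a,b)$ with
$a<_vb$ such that, in some linear extension, $b$ immediately follows $a$ for
all $(a,b)\in L$.
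\end{definition}

\begin{lemma}\label{lem:link}
The poset $Q_v$ has at most $N$ linkages, and $\sum_L3^{|L|}\le N^2$, where the
sum runs over all of them.
\end{lemma}

\begin{proof}
For each linkage $L$, fix a linear extension $w$ as in the definition. Let
$(a_1,b_1),\dots,(a_m,b_m)$ be the pairs of $L$ in the order in which they
appear in $w$, and swap all of them. The swaps affect different prefixes, so by
\eqref{eq:swap} we reach a vertex
\[
u=v+\sum_{i=1}^m\lambda_i(e_{b_i}-e_{a_i})\qquad\text{with all }\lambda_i>0 .
\]
The signs of the coordinates of $u-v$ determine the sets $\{a_1,\dots,a_m\}$
and $\{b_1,\dots,b_m\}$. Moreover, $a_j<_vb_i$ implies $j\le i$. Hence
$a_i\mapsto b_i$ is the only bijection between these two sets that sends each
element to a larger one. So $u$ determines $L$, which proves the first claim.

Every subset of a linkage is a linkage. It therefore suffices to show that
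$\sum_{L\in\mathcal L}3^{|L|}\le|\mathcal L|^2$ for every finite family
$\mathcal L$ of sets that is closed under taking subsets. This is clear if
$\mathcal L=\{\emptyset\}$. Otherwise choose an element $e$ of some member. Let
$\mathcal L_0$ consist of the members that avoid $e$, and put
$\mathcal L_1:=\{\,L\setminus\{e\}\mid e\in L\in\mathcal L\,\}\subseteq\mathcal L_0$.
By induction the sum is at most
$|\mathcal L_0|^2+3|\mathcal L_1|^2\le(|\mathcal L_0|+|\mathcal L_1|)^2$.
\end{proof}

\subsection{Types of Linear Extensions}

Fix a vertex $v$. For a linear extension $w$ of $Q_v$ and $s\in[n]$, let
$p_w(s)$ be the last letter of $w$ that belongs to $D_s$. If $D_s$ is empty,
let $p_w(s)$ be a symbol $\bot$, which we regard as preceding all letters.
There is a unique set $C_w\subseteq[n]$ such that, for all $c\in[n]$,
\begin{equation}\label{eq:core}
c\in C_w\quad\Longleftrightarrow\quad c=p_w(s)\text{ for some }s\in[n]\setminus C_w .
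\end{equation}
Indeed, $p_w(s)$ precedes $s$, so \eqref{eq:core} decides membership letter by
letter when $w$ is read from right to left.

\begin{definition}
The \emph{type} of $w$ is the pair $(C,p)$, where $C=C_w$ and $p$ is the
restriction of $p_w$ to $[n]\setminus C$. A \emph{type of $Q_v$} is the type of
some linear extension.
\end{definition}

Call a pair $(C,p)$ a \emph{candidate} if $C\subseteq[n]$ and
$p\colon[n]\setminus C\to C\cup\{\bot\}$ is a map whose image contains $C$,
with $p(s)\in D_s$ if $D_s\ne\emptyset$ and $p(s)=\bot$ otherwise. Every type
is a candidate. For a candidate and $a\in[n]$, put
\[
U_a:=\bigl(\{\,s\mid s\in C,\ a<_vs\,\}\cup\{\,p(s)\mid s\notin C,\ a<_vs\,\}\bigr)
\setminus\{a\}\ \subseteq\ C .
\]
The following lemma describes a type by conditions that never compare two
letters outside $C$.

\begin{lemma}\label{lem:window}
Let $(C,p)$ be a candidate. An ordering $w$ of $[n]$ is a linear extension of
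type $(C,p)$ if and only if
\begin{enumerate}[\rm(i)]
\item every $a\in[n]$ precedes all elements of $U_a$, and
\item every $s\in[n]\setminus C$ follows $p(s)$.
\end{enumerate}
If $(C,p)$ is a type, $s\notin C$ and $p(s)\ne\bot$, then
$U_s\subseteq U_{p(s)}$.
\end{lemma}

\begin{proof}
The conditions are necessary by the definition of $p_w$. Assume that they hold,
and let $a<_vs$. If $s\in C$, then $a$ precedes $s$ by (i). If $s\notin C$,
then $a$ equals or precedes $p(s)$ by (i), and $p(s)$ precedes $s$ by (ii). So
$w$ is a linear extension, and $p_w(s)=p(s)$ for $s\notin C$. It follows that
$C$ satisfies \eqref{eq:core}, and hence $C=C_w$.

For the last claim, $p(s)<_vs$ gives $U_s\subseteq U_{p(s)}\cup\{p(s)\}$. Since
(i) and (ii) hold for some ordering, $p(s)\notin U_s$.
\end{proof}

We now bound the number of types. The encoding in the proof is modelled on
Dhar's burning algorithm \cite{Dhar}.

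\begin{lemma}\label{lem:burn}
There is an injection $(C,p)\mapsto L$ from the types of $Q_v$ to its linkages
such that $|L|=|C|$. Given $Q_v$, its types can be listed in time
$N\cdot\poly(n)$.
\end{lemma}

\begin{proof}
Let $w$ be a linear extension of type $(C,p)$, and let $S$ be the set of
non-minimal elements outside $C$. Then $p$ maps $S$ onto $C$. At the start all
elements of $S$ are \emph{unused} and all elements of $C$ are \emph{unburnt}.
An unused element $s$ is \emph{ready} if $D_s$ contains exactly one unburnt
element of $C$. While there are unused elements, repeat the following step.
\begin{quote}
Let $s$ be the smallest integer that is ready, and mark it as used. Put
$c=p(s)$. If all elements of $p^{-1}(c)$ are now used, burn $c$ and set
$b(c):=s$.
\end{quote}
The procedure does not get stuck. If some element is unused, then its image
under $p$ is unburnt. Let $c$ be the first unburnt element of $C$ in $w$. Some
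$s\in p^{-1}(c)$ is unused, and all other elements of $D_s$ precede $c$. So $s$
is ready. In the end every $c\in C$ is burnt, and we put
$L:=\{\,(c,b(c))\mid c\in C\,\}$.

The pairs in $L$ are disjoint, because $b(c)\notin C$ and $p(b(c))=c$. Starting
from $w$, move the letters $b(c)$ to the left, one at a time, so that $b(c)$
immediately follows $c$. The letters of $C$ are never moved, so a letter that
precedes $c$ continues to do so. When $b(c)$ is moved, it therefore passes no
element of $D_{b(c)}$. Thus the word remains a linear extension. Later moves do
not separate $c$ from $b(c)$, so $L$ is a linkage.

The set $L$ determines $C$ and $S$, and the procedure can be replayed from $L$
alone. Indeed, for an unused $s$ the element $p(s)$ is unburnt. So for a ready
$s$ we can read off $p(s)$ as the unique unburnt element of $D_s\cap C$, and we
burn it exactly when $(p(s),s)\in L$. This recovers $p$ and proves injectivity.

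A set of disjoint comparable pairs is a linkage if and only if the digraph of
$<_v$ is acyclic after each pair is contracted to a point and loops are
deleted. Linkages are closed under taking subsets, so backtracking lists them
in time $N\cdot\poly(n)$ by Lemma~\ref{lem:link}. Replay the procedure on each
linkage. Keep the result if it is a candidate for which conditions (i) and (ii)
can be satisfied, which is again a test for acyclicity. After removing
duplicates we have the list of types.
\end{proof}

\begin{example}[The root polytope]
For the vertex in Example~\ref{ex:root}, the type of $w$ depends only on its
second to last letter $c$. We have $C=\{1,c\}$, $p(n)=c$, and $p(s)=1$ for the
other letters $s\notin C$. So the $(n-2)!$ linear extensions fall into $n-2$
types.
\end{example}

\subsection{The Construction of the Generating Function}

For distinct letters $a,b$ and a word $w=w_1\cdots w_m$ with distinct letters,
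put
\[
t(a,b):=\frac{z_a}{z_a-z_b},\qquad T(w):=\prod_{j=1}^{m-1}t(w_j,w_{j+1}).
\]
The following form of Brion's theorem is well known; compare
\cite{Postnikov,BKR}. We include the short derivation.

\begin{lemma}\label{lem:brion}
Let $f$ be an integer-valued submodular function on the subsets of a finite set
$E\neq\emptyset$, with $f(\emptyset)=0$. Let
$\Ba(f)=\{\,x\mid x(E)=f(E),\ x(A)\le f(A)\text{ for all }A\,\}$, and define
$v^w$ as before. Then $g_{\Ba(f)}(z)=\sum_wz^{v^w}T(w)$, where $w$ runs over
the orderings of $E$.
\end{lemma}

\begin{proof}
We use three standard facts \cite{Brion,BarvinokPommersheim}. The generating
function of a rational polytope is the sum of the rational generating functions
of the tangent cones at its vertices. Rational generating functions respect
linear identities among indicator functions, and they vanish on polyhedra that
contain a line. Polarity preserves linear identities among indicator functions
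of closed polyhedral cones.

The greedy theorem holds for $f$ as well. So the normal cone at a vertex $v$ is
the union of the chambers $\{\,c\mid c_{w_1}\ge c_{w_2}\ge\cdots\,\}$ with
$v^w=v$. Its indicator function is the sum of theirs, up to lower-dimensional
cones, and the polars of those cones contain lines. The polar of the chamber of
$w$ is the unimodular cone generated by the vectors $e_{w_{j+1}}-e_{w_j}$, and
its generating function is $T(w)$. Translate by $v$ and sum over the vertices.
\end{proof}

The polytope $\Po(\psi)$ can have exponentially more vertices than $\Ba(\psi)$.
To treat both polytopes at once, we add a letter $0$ and a variable $z_0$. For
an ordering $\hat w$ of $\{0\}\cup[n]$, let $w$ be the word obtained by
deleting $0$. Define
\begin{equation}\label{eq:Phi}
\Phi(z;z_0):=\sum_{\hat w}T(\hat w)\prod_{s\text{ precedes }0\text{ in }\hat w}z_s^{\,v^w_s}.
\end{equation}

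\begin{lemma}\label{lem:both}
We have $\Phi(z;0)=g_{\Ba(\psi)}(z)$ and $\Phi(z;1)=g_{\Po(\psi)}(z)$.
\end{lemma}

\begin{proof}
If $z_0=0$, then $t(0,s)=0$ and $t(s,0)=1$. Only the orderings that end in $0$
contribute, and Lemma~\ref{lem:brion} gives the first identity.

For the second, put $f(A)=\psi(A)$ if $0\notin A$ and $f(A)=0$ if $0\in A$.
This function is submodular because $\psi$ is submodular and non-decreasing.
Deleting the coordinate $x_0=-x([n])$ maps the lattice points of $\Ba(f)$
bijectively to those of $\Po(\psi)$. The greedy vertex of $f$ for $\hat w$ has
coordinate $v^w_s$ at the letters $s$ before $0$, and coordinate $0$ at the
letters after $0$. Apply Lemma~\ref{lem:brion} to $f$ and set $z_0=1$.
\end{proof}

The next identity belongs to the family of product formulas for sums over
linear extensions that began with Greene \cite{Greene}; see also \cite{BFLR}.
Pad every word with $\bot$ on the left and $\top$ on the right. These symbols
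do not enter $T$. Set $t(s,\bot):=0$ and $t(s,\top):=1$.

\begin{lemma}\label{lem:insert}
Let $\sigma$ be an ordering of a non-empty set $K$, and let $S$ be a finite set
disjoint from $K$. For each $s\in S$ let
$\alpha_s,\beta_s\in K\cup\{\bot,\top\}$, with $\alpha_s$ preceding $\beta_s$
in $\sigma$. Then
\[
\sum_wT(w)=T(\sigma)\prod_{s\in S}\bigl(t(s,\beta_s)-t(s,\alpha_s)\bigr),
\]
where $w$ runs over the orderings of $K\cup S$ that restrict to $\sigma$ and
place every $s\in S$ between $\alpha_s$ and $\beta_s$.
\end{lemma}

\begin{proof}
Inserting $s$ between consecutive letters $a,b$ of a word multiplies $T$ by
\[
\frac{t(a,s)\,t(s,b)}{t(a,b)}=\frac{z_s(z_a-z_b)}{(z_a-z_s)(z_s-z_b)}=t(s,b)-t(s,a).
\]
The right-hand side is also the correct factor when $a=\bot$, and when $b=\top$
because $t(a,s)=1-t(s,a)$. The sum of these factors over all positions between
$\alpha_s$ and $\beta_s$ telescopes to $t(s,\beta_s)-t(s,\alpha_s)$, whatever
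other letters lie between them. Now insert the elements of $S$ one at a time.
\end{proof}

\begin{lemma}\label{lem:circuit}
Given the vertices, their posets and their types, $\Phi$ can be evaluated from
the quantities $t(a,b)$ and $z_s^{v_s}$ with $N^3\cdot\poly(n)$ additions,
subtractions and multiplications. The expression that is evaluated is
homogeneous of degree $n$ in the quantities $t(a,b)$, among which we count
$t(s,\bot)$ and $t(s,\top)$.
\end{lemma}

\begin{proof}
Fix a vertex $v$, a type $(C,p)$ of $Q_v$, and a set $J\subseteq C$. Let
$\Phi_{v,C,p,J}$ be the part of \eqref{eq:Phi} in which $w$ is a linear
extension of $Q_v$ of type $(C,p)$ and $J$ is the set of letters of $C$ that
precede $0$. By \eqref{eq:linext}, $\Phi$ is the sum of these parts.

Put $K=C\cup\{0\}$. Call an ordering $\sigma$ of $K$ \emph{admissible} if every
$c\in C$ precedes all elements of $U_c$ and the letters before $0$ are those of
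$J$. For $s\in[n]\setminus C$, let $q_\sigma(s)$ be the first letter of
$\sigma$ in $U_s$, or $\top$ if $U_s=\emptyset$. By the last claim of
Lemma~\ref{lem:window}, $p(s)$ precedes $q_\sigma(s)$ in every admissible
$\sigma$. By the first claim, the orderings $\hat w$ that contribute to
$\Phi_{v,C,p,J}$ are exactly those obtained from an admissible $\sigma$ by
inserting every $s\in[n]\setminus C$ between $p(s)$ and $q_\sigma(s)$.

The letter $s$ has weight $z_s^{v_s}$ if it is placed before $0$, and weight
$1$ otherwise. If $0$ lies between $p(s)$ and $q_\sigma(s)$, we split this
range at $0$. Applying Lemma~\ref{lem:insert} to every choice of sides and
adding the results, we get
\begin{equation}\label{eq:part}
\Phi_{v,C,p,J}=\prod_{c\in J}z_c^{v_c}\cdot
\sum_{\sigma\text{ admissible}}T(\sigma)\prod_{s\in[n]\setminus C}h_s(q_\sigma(s)),
\end{equation}
where
\[
h_s(q):=\begin{cases}
z_s^{v_s}\bigl(t(s,q)-t(s,p(s))\bigr)&\text{if }q\in J,\\
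t(s,q)-t(s,p(s))&\text{if }q\notin J,\ p(s)\in C\setminus J,\\
z_s^{v_s}\bigl(t(s,0)-t(s,p(s))\bigr)+t(s,q)-t(s,0)&\text{otherwise.}
\end{cases}
\]
The function $h_s$ does not depend on $\sigma$. The right-hand side of
\eqref{eq:part} has degree $|C|+(n-|C|)=n$ in the quantities $t$.

We evaluate the sum in \eqref{eq:part} by dynamic programming over prefixes, as
Held and Karp \cite{HeldKarp} did for the traveling salesman problem. Call
$I\subseteq K$ \emph{allowed} if $I\subseteq J$ or $I\supseteq J\cup\{0\}$. The
states are an initial state, with $I=\emptyset$, and the pairs $(I,c)$ with $I$
allowed and $c\in I$. Put $U_0=\emptyset$. There is a transition from $(I,c)$
to $(I\cup\{c'\},c')$ whenever $c'\in K\setminus I$, the set $I\cup\{c'\}$ is
allowed, and $U_{c'}\cap I=\emptyset$. Its weight is
\[
t(c,c')\prod_{\substack{s\in[n]\setminus C\\ c'\in U_s,\ U_s\cap I=\emptyset}}h_s(c').
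\]
Transitions from the initial state are defined in the same way, without the
factor $t(c,c')$. The paths from the initial state to the states $(K,c)$
correspond to the admissible orderings. The weight of such a path is the
summand in \eqref{eq:part}, except for the factors $h_s(\top)$ with
$U_s=\emptyset$, and these do not depend on the path. So $\Phi_{v,C,p,J}$ costs
$(2^{|J|}+2^{|C\setminus J|})\poly(n)$ operations.

The sum of $2^{|J|}+2^{|C\setminus J|}$ over $J\subseteq C$ is
$2\cdot3^{|C|}$. By Lemmas~\ref{lem:burn} and~\ref{lem:link}, the sum of
$3^{|C|}$ over the types of one vertex is at most $N^2$. There are $N$
vertices.
\end{proof}

\begin{example}[The root polytope]
For the vertex in Example~\ref{ex:root}, the type with $C=\{1,c\}$ contributes
\[
z^v\,t(1,c)\,t(c,n)\prod_{s\ne1,c,n}\bigl(t(s,c)-t(s,1)\bigr)
\]
to $g_{\Ba(\psi)}$. This single product accounts for $(n-3)!$ terms of
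Lemma~\ref{lem:brion}.
\end{example}

\subsection{Specialization of the Generating Function}

It remains to evaluate $\Phi$ at the removable singularity
$z=\mathbf 1$. As in \cite{BarvinokPommersheim,DHK}, we restrict to a curve
through this point and compute with truncated power series.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
List the vertices, posets and types by Lemmas~\ref{lem:enum}
and~\ref{lem:burn}. The Ehrhart polynomials have degree at most $n$ and
constant term $1$, so by interpolation it is enough to find their values at
$k=1,\dots,n$. Replacing $\psi$ by $k\psi$ replaces each vertex $v$ by $kv$ and
leaves the posets unchanged.

Choose $z_0\in\{0,1\}$ according to Lemma~\ref{lem:both}, and substitute
$z_s=(1+\tau)^s$ for $s\in[n]$. Then $\Phi$ becomes a polynomial in $\tau$
whose constant term is the desired number of lattice points. Each $t(a,b)$
becomes $0$, $1$, or $1/(1-(1+\tau)^d)$ with $1\le|d|\le n$. In the last case
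$\tau\,t(a,b)$ is a power series in which the coefficient of $\tau^j$ lies in
$d^{-j-1}\Z$. Put $\Delta:=(n!)^{n+1}$. Modulo $\tau^{n+1}$, all the series
$\Delta\tau\,t(a,b)$ have integer coefficients.

Run the computation of Lemma~\ref{lem:circuit} in $\Z[\tau]/(\tau^{n+1})$, with
$\Delta\tau\,t(a,b)$ in place of $t(a,b)$. By homogeneity the result is
$\Delta^n\tau^n\Phi$, and we read off the coefficient of $\tau^n$. The inputs
$\Delta\tau\,t(a,b)$ and
\[
z_s^{kv_s}\equiv\sum_{j=0}^n\binom{skv_s}{j}\tau^j\pmod{\tau^{n+1}}
\]
can be computed in time $\poly(n,\log(r+2))$. Every intermediate value is a
signed sum of $2^{O(n\log n)}$ products of at most $2n$ inputs. So all integers
that occur have length $\poly(n,\log(r+2))$.
\end{proof}

\begin{remark}\label{rem:2n}
One can also apply the dynamic program over prefixes directly to
\eqref{eq:Phi}. Appending a letter $s$ to a prefix $I$ with last letter $c$ has
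weight $t(c,s)$, multiplied by $z_s^{\psi(I\cup\{s\})-\psi(I)}$ if
$0\notin I\cup\{s\}$. With the same specialization, this computes both Ehrhart
polynomials in time $2^n\poly(n,\log(r+2))$.
\end{remark}

A \emph{generalized permutohedron} is a polytope of the form $\Ba(f)$ with $f$
submodular. Equivalently, all its edges are parallel to vectors $e_i-e_j$.

\begin{corollary}\label{cor:gp}
The Ehrhart polynomial of an integral generalized permutohedron can be computed
in polynomial time from the list of its vertices, written in binary.
\end{corollary}

\begin{proof}
Translate the polytope into the non-negative orthant by an integer vector. It
is then $\Ba(\psi)$ for the polymatroid rank function $\psi(A)=\max_vv(A)$,
where $v$ runs over the list. Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
In Theorem~\ref{thm:main} the vertices cannot be replaced by the facets, unless
\#P-hard problems are solvable in polynomial time. Dyer and Frieze
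\cite{DyerFrieze} proved that computing the volume of
$\{\,x\in[0,1]^n\mid\sum_ia_ix_i\le b\,\}$, for positive integers $a_i$ and
$b$, is \#P-hard. After scaling the coordinates, this polytope is the
polymatroid of $\psi(A)=\min\{a(A),b\}$, which has at most $2n+1$ facets.
\end{remark}

\section{Algorithms with Optimal Running Time}\label{sec:linear}

When the coordinates are small we can count lattice points directly, by a
recursion over flats. The \emph{closure} of $A$ is
$\cl(A):=\{\,i\mid\psi(A\cup\{i\})=\psi(A)\,\}$. It satisfies
$\psi(\cl(A))=\psi(A)$, and $A$ is a \emph{flat} if $\cl(A)=A$. A flat of a
matroid is \emph{cyclic} if it is a union of circuits. We treat two cases
together:
\begin{enumerate}
\item[(M)] $\psi$ is the rank function of a matroid, $\Fl$ is the set of cyclic
flats, and $\gamma=1$;
\item[(P)] $\psi$ is arbitrary, $\Fl$ is the set of all flats, and $\gamma=r$.
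\end{enumerate}
In both cases $\Po(\psi)\subseteq[0,\gamma]^n$, and $\Fl$ is closed under the
join $F\vee F':=\cl(F\cup F')$.

\subsection{A Recursion over Flats}

For $x\in[0,\gamma]^n$, call $F\in\Fl$ \emph{violated} if $x(F)>\psi(F)$.
Define recursively
\[
\mu_x(F):=\begin{cases}
-1-\displaystyle\sum_{F'\in\Fl,\ F'\subsetneq F}\mu_x(F')&\text{if $F$ is violated,}\\
0&\text{otherwise.}
\end{cases}
\]
This number depends only on the coordinates of $x$ in $F$. Unwinding the
recursion shows that it is a signed count of chains. The next lemma is thus a
variant of the chain expansions in \cite{DerksenFink,Hampe,Ashraf}. Its
recursive form is what we need. For the Tutte polynomial, a recursion over
cyclic flats was given by Eberhardt \cite{Eberhardt}.

\begin{lemma}\label{lem:mobius}
For $x\in[0,\gamma]^n$, the number $1+\sum_{F\in\Fl}\mu_x(F)$ equals $1$ if
$x\in\Po(\psi)$, and $0$ otherwise.
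\end{lemma}

\begin{proof}
If $x\in\Po(\psi)$, then no flat is violated. Suppose $x\notin\Po(\psi)$. The
submodular function $h(A):=\psi(A)-x(A)$ then has a negative minimum. Taking
the closure of a set does not increase $h$, since $x\ge0$. In case (M),
removing the coloops of a flat gives a cyclic flat, and it does not increase
$h$, since $x\le\mathbf 1$. So in both cases $h$ has a minimizer $F^*\in\Fl$.
For every violated $F$,
\[
h(F\vee F^*)\le h(F\cup F^*)\le h(F)+h(F^*)-h(F\cap F^*)\le h(F)<0 .
\]
Hence $F\vee F^*$ lies in the set $\mathcal V$ of violated members of $\Fl$
that contain $F^*$. For $Y\in\mathcal V$, let $\nu(Y)$ be the sum of $\mu_x(F)$
over all $F\in\Fl$ with $F\vee F^*=Y$. Then
\[
\sum_{Y'\in\mathcal V,\ Y'\subseteq Y}\nu(Y')=\sum_{F\in\Fl,\ F\subseteq Y}\mu_x(F)=-1
\qquad\text{for all }Y\in\mathcal V .
\]
So $\nu(F^*)=-1$, and by induction $\nu(Y)=0$ for all other $Y\in\mathcal V$.
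Therefore $\sum_F\mu_x(F)=\sum_Y\nu(Y)=-1$.
\end{proof}

Fix $k\in[n]$ and put $\theta:=1+y+\dots+y^{k\gamma}$. For a polynomial $R$ in
$y$, let $[R]_{>d}$ be the sum of its terms of degree greater than $d$. For
$F\in\Fl$, define polynomials recursively by
\begin{equation}\label{eq:rec}
H_F:=\sum_{F'\in\Fl,\ F'\subsetneq F}G_{F'}\,\theta^{|F\setminus F'|},
\qquad G_F:=-\bigl[\theta^{|F|}+H_F\bigr]_{>k\psi(F)} .
\end{equation}

\begin{lemma}\label{lem:count}
We have
\begin{equation}\label{eq:total}
\sum_{x\in k\Po(\psi)\cap\Z^n}y^{x([n])}=\theta^n+\sum_{F\in\Fl}G_F\,\theta^{n-|F|}.
\end{equation}
The value of this polynomial at $y=1$ is $i(\Po(\psi),k)$, and its leading
coefficient is $i(\Ba(\psi),k)$.
\end{lemma}

\begin{proof}
We claim that $G_F=\sum_x\mu_{x/k}(F)\,y^{x(F)}$, where $x$ runs over
$\{0,\dots,k\gamma\}^F$. Indeed, by induction the coefficient of $y^d$ in
$\theta^{|F|}+H_F$ is the sum of $1+\sum_{F'\subsetneq F}\mu_{x/k}(F')$ over
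all such $x$ with $x(F)=d$. For these $x$, the flat $F$ is violated by $x/k$
exactly when $d>k\psi(F)$. This proves the claim. Now apply
Lemma~\ref{lem:mobius} to $x/k$, multiply by $y^{x([n])}$, and sum over
$x\in\{0,\dots,k\gamma\}^n$.
\end{proof}

There are $2^{O(n\log n)}$ chains of subsets of $[n]$. So the polynomials in
\eqref{eq:rec} have coefficients of length $\poly(n,\gamma)$, and their degrees
are at most $n^2\gamma$. Evaluating \eqref{eq:rec} as it stands and
interpolating gives the following.

\begin{corollary}
Given $n$ and the list $\Fl$ of cyclic flats of a matroid $M$ together with
their ranks, the Ehrhart polynomials of $\Po(M)$ and $\Po^\In(M)$ can be
computed in time $|\Fl|^2\cdot\poly(n)$.
\end{corollary}

\begin{example}[The graph $K_4$]
The cyclic flats of $M(K_4)$ are the empty set, the four triangles, and the
ground set. For $k=2$ we have $G_\emptyset=0$ and $G_F=-3y^5-y^6$ for each
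triangle $F$. The polynomial of the ground set has only terms of degree greater
than $6$. So the coefficient of $y^6$ in \eqref{eq:total} is
$141-4(3\cdot3+1)=101$. This agrees with the Ehrhart polynomial listed in
\cite{DHK}.
\end{example}

\subsection{Evaluating the Recursion in Linear Time}

To avoid summing over all pairs $F'\subsetneq F$, we pass from $F'$ to $F$ one
element at a time. This is the idea of the fast zeta transform on lattices
\cite{Zeta}. Call a family $\Xl$ of flats \emph{complete} if it contains
\begin{equation}\label{eq:hybrid}
\cl\bigl(F'\cup(F\cap[i])\bigr)\qquad
\text{for all }F'\subseteq F\text{ in }\Fl\text{ and }0\le i\le n ,
\end{equation}
where $[0]=\emptyset$. Taking $F'=F$ shows that $\Fl\subseteq\Xl$.

\begin{lemma}\label{lem:zeta}
Given the oracle and a complete family $\Xl$, the Ehrhart polynomials of
$\Ba(\psi)$ and $\Po(\psi)$ can be computed in time
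$|\Xl|\cdot\poly(n,\gamma)$.
\end{lemma}

\begin{proof}
Use the oracle to find the members of $\Xl$ that lie in $\Fl$, and set $G_X=0$
for the others. Form a digraph on $\Xl$ with an arc $X'\to X$ labelled $i$
whenever $X=\cl(X'\cup\{i\})$ and $i=\min(X\setminus X')$. At most $n$ arcs
leave each node.

For $F'\subsetneq F$ in $\Fl$ there is exactly one path from $F'$ to $F$ with
strictly increasing labels. It is unique, because on such a path the arc that
leaves $X$ must have the label $\min(F\setminus X)$. For existence, let $X_i$
be the flat in \eqref{eq:hybrid}. Then $X_0=F'$, $X_n=F$, and
$F\cap[i]\subseteq X_i\subseteq F$. Whenever $X_i\ne X_{i-1}$, we therefore
have an arc $X_{i-1}\to X_i$ labelled $i$.

Let $H(X,i)$ be the sum of $G_{F'}\theta^{|X\setminus F'|}$ over all paths of
positive length that go from some $F'\in\Fl$ to $X$ and have strictly
increasing labels, all at most $i$. Then $H_F=H(F,n)$ for $F\in\Fl$. Moreover
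$H(X,0)=0$, and
\[
H(X,i)=H(X,i-1)+\sum_{X'\to X\text{ labelled }i}
\bigl(G_{X'}+H(X',i-1)\bigr)\,\theta^{|X\setminus X'|}.
\]
Process the flats $X\in\Xl$ by increasing cardinality. For each one compute
$H(X,1),\dots,H(X,n)$, and then $G_X$ from \eqref{eq:rec} if $X\in\Fl$. This
takes $O(n|\Xl|)$ operations on polynomials of size $\poly(n,\gamma)$. Apply
Lemma~\ref{lem:count} for $k=1,\dots,n$ and interpolate.
\end{proof}

A matroid can have exponentially more flats than bases, so in case (M) we
cannot take all flats for $\Xl$. The next lemma shows that few of them are
needed. Its proof uses basis activities, and it extends the known way of
encoding a cyclic flat by a basis \cite{Crapo,EtienneLasVergnas}.

\begin{lemma}\label{lem:activity}
In case {\rm(M)}, a complete family with at most $(n+1)N$ members can be listed
in time $N\cdot\poly(n)$.
\end{lemma}

\begin{proof}
For $0\le i\le n$, order the ground set by
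$i+1\prec\dots\prec n\prec1\prec\dots\prec i$. For a basis $B$ and $e\in B$,
let $K_e:=[n]\setminus\cl(B\setminus\{e\})$ be the fundamental cocircuit of
$e$. It consists of the elements $f$ for which $(B\setminus\{e\})\cup\{f\}$ is
a basis. Call $e$ \emph{passive} if $K_e$ contains an element $f\prec e$. Let
$X(B,i)$ be the closure of the set of passive elements of $B$. By
Lemma~\ref{lem:enum} we can list all flats $X(B,i)$ in the stated time. We show
that they form a complete family.

Let $X=\cl(F'\cup(F\cap[i]))$ with cyclic flats $F'\subseteq F$. Give each
element its position under $\prec$ as a weight. Choose a basis $B_1$ of $X$ of
maximum weight. Among the bases of the matroid that contain $B_1$, choose one,
$B$, of minimum weight. By this minimality no element of $B\setminus B_1$ is
passive. It remains to prove that every $e\in B_1$ is passive, for then
$X(B,i)=\cl(B_1)=X$.

If $K_e\cap X$ contains an element $f\ne e$, then $(B_1\setminus\{e\})\cup\{f\}$
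is a basis of $X$. So $f\prec e$ by the maximality of $B_1$.

Otherwise $K_e\cap X=\{e\}$. A circuit and a cocircuit never meet in exactly
one element, so $e$ lies in no circuit contained in $X$. Every element of $F'$
lies in such a circuit, and so does every element of $X$ outside
$F'\cup(F\cap[i])$. Hence $e\in F\cap[i]$. Since $F$ is cyclic, $e$ lies in a
circuit contained in $F$, and this circuit meets $K_e$ in some $f\ne e$. Then
$f\in F\setminus X$, so $f\notin[i]$. Thus $f\prec e$ in this case too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Part (a) follows from Lemmas~\ref{lem:zeta} and~\ref{lem:activity}. For part
(b), suppose first that $r<n$. Since $\psi$ is integral, every flat is the
closure of a set with at most $r$ elements. So the family of all flats, which
is complete, can be listed in time $\binom n{\le r}\poly(n)$. Apply
Lemma~\ref{lem:zeta} in case (P). If $r\ge n$, then $\binom n{\le r}=2^n$, and
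Remark~\ref{rem:2n} applies.
\end{proof}

\section{Lower Bounds for Computing the Volume}\label{sec:lower}

Let $n\ge5$ and $2\le r\le n-2$. Let $\Sl$ be a family of $r$-subsets of $[n]$,
any two of which share at most $r-2$ elements. The remaining $r$-subsets are
the bases of a sparse paving matroid $M_\Sl$. Its rank function agrees with
that of $U^{r,n}$, except that it takes the value $r-1$ on the members of
$\Sl$. We have $r^2/n<r-1$, so the point $\frac rn\mathbf 1$ satisfies all
inequalities of $\Po(M_\Sl)$ for proper non-empty subsets strictly. Hence this
polytope has dimension $n-1$, and $M_\Sl$ is connected. For such matroids it is
known \cite[Theorem~1.2]{Ashraf} that
\begin{equation}\label{eq:sparse}
(n-1)!\,\vol\Po(M_\Sl)=A_{n-1,r-1}-|\Sl|\binom{n-2}{r-1},
\end{equation}
where $A_{n-1,r-1}$ is the number of permutations of $[n-1]$ with $r-1$
descents.

We combine \eqref{eq:sparse} with three familiar devices: the adversary
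argument for matroid oracles \cite{JensenKorte}, generalized Vandermonde
matrices as used by Khachiyan \cite{Khachiyan}, and the splitting of an
instance into $r$ lists as in \cite{PatrascuWilliams}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{Part (a).} Suppose that on the input $U^{r,n}$ the algorithm does not
query some $r$-set $S$. Then it gives the same output on $M_{\{S\}}$. But the
two matroid polytopes have different volumes by \eqref{eq:sparse}. So do the
two independence polytopes, since both are $n$-dimensional and one is properly
contained in the other.

\emph{Part (b).} We first show that one volume computation counts the
$r$-subsets with a prescribed sum $b$ among distinct non-negative integers
$a_1,\dots,a_n$, for $r\ge2$. By adding numbers larger than $b$, we may assume
$n\ge r+3$. Put $c_i=ra_i-b$, and consider the matrix with columns
$(1,c_i,\dots,c_i^{r-2},c_i^r)^{\mathsf T}$. Its maximal minor on an $r$-set
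$S$ is
\[
\Bigl(\sum_{i\in S}c_i\Bigr)\prod_{i,j\in S,\ i<j}(c_j-c_i).
\]
So the non-bases form the family $\Sl$ of $r$-sets with $a(S)=b$. Two such sets
cannot share $r-1$ elements, because the $a_i$ are distinct. The column matroid
is therefore $M_\Sl$, and \eqref{eq:sparse} gives $|\Sl|$ from the volume in
polynomial time.

Let $\beta=r+1$. Given a simple graph on the vertices $0,\dots,2r-1$, take the
numbers $\beta^u+\beta^{u'}$ for its edges $\{u,u'\}$ and the target
$b=\sum_u\beta^u$. Adding $r$ of these numbers produces no carries in base
$\beta$, so $|\Sl|$ is the number of perfect matchings. Counting these is
\#P-hard \cite{Valiant}.

Finally, assume the Exponential Time Hypothesis. By the sparsification lemma
\cite{IPZ} and the usual reduction from 3-SAT, there is an
$\varepsilon\in(0,\frac12)$ such that Subset Sum with $m$ positive integers
cannot be solved in time $2^{\varepsilon m}$ times a polynomial in the input
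length. Fix $r\ge1/\varepsilon$ and an instance with target $b_0$. Split its
numbers into $r$ groups of size at most $\lceil m/r\rceil$. For each distinct
subset sum $a$ of the $j$th group, form the number $a\beta^r+\beta^{j-1}$, and
put $b=b_0\beta^r+\sum_{j=1}^r\beta^{j-1}$. These numbers are distinct, and $r$
of them can add up to $b$ only if one comes from each group. So the instance is
solvable exactly when $\Sl\ne\emptyset$. The matrix can be written down in time
$2^{m/r}$ times a polynomial, and its encoding length $\ell$ obeys the same
bound. A volume algorithm with running time $O(\ell^{\varepsilon r})$ would
thus solve Subset Sum in time $2^{\varepsilon m}$ times a polynomial, which is
a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABD}
F.~Ardila, C.~Benedetti, and J.~Doker.
Matroid polytopes and their volumes.
\emph{Discrete Comput. Geom.}, 43:841--854, 2010.

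\bibitem{Ashraf}
A.~U. Ashraf.
An alternative approach to volumes of matroid polytopes.
arXiv:1812.09373.

\bibitem{BarvinokPommersheim}
A.~I. Barvinok and J.~E. Pommersheim.
An algorithmic theory of lattice points in polyhedra.
In \emph{New Perspectives in Algebraic Combinatorics}, pages 91--147.
Cambridge Univ. Press, 1999.

\bibitem{BKR}
M.~Beck, C.~Klivans, and D.~Ross.
A matroidal twist on a formula of Brion.
arXiv:2604.15253, 2026.

\bibitem{BCT}
R.~E. Bixby, W.~H. Cunningham, and D.~M. Topkis.
The partial order of a polymatroid extreme point.
\emph{Math. Oper. Res.}, 10:367--378, 1985.

\bibitem{Zeta}
A.~Bj\"orklund, T.~Husfeldt, P.~Kaski, M.~Koivisto, J.~Nederlof, and P.~Parviainen.
Fast zeta transforms for lattices with few irreducibles.
\emph{ACM Trans. Algorithms}, 12(1), 2016.

\bibitem{BFLR}
A.~Boussicault, V.~F\'eray, A.~Lascoux, and V.~Reiner.
Linear extension sums as valuations on cones.
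\emph{J. Algebraic Combin.}, 35:573--610, 2012.

\bibitem{Brion}
M.~Brion.
Points entiers dans les poly\`edres convexes.
\emph{Ann. Sci. \'Ecole Norm. Sup.}, 21:653--663, 1988.

\bibitem{ChatyChein}
G.~Chaty and M.~Chein.
Ordered matchings and matchings without alternating cycles in bipartite graphs.
\emph{Utilitas Math.}, 16:183--187, 1979.

\bibitem{Crapo}
H.~H. Crapo.
The Tutte polynomial.
\emph{Aequationes Math.}, 3:211--229, 1969.

\bibitem{DHK}
J.~A. De~Loera, D.~C. Haws, and M.~K\"oppe.
Ehrhart polynomials of matroid polytopes and polymatroids.
\emph{Discrete Comput. Geom.}, 42:670--702, 2009. arXiv:0710.4346.

\bibitem{DerksenFink}
H.~Derksen and A.~Fink.
Valuative invariants for polymatroids.
\emph{Adv. Math.}, 225:1840--1892, 2010.

\bibitem{Dhar}
D.~Dhar.
Self-organized critical state of sandpile automaton models.
\emph{Phys. Rev. Lett.}, 64:1613--1616, 1990.

\bibitem{DyerFrieze}
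M.~E. Dyer and A.~M. Frieze.
On the complexity of computing the volume of a polyhedron.
\emph{SIAM J. Comput.}, 17:967--974, 1988.

\bibitem{Eberhardt}
J.~N. Eberhardt.
Computing the Tutte polynomial of a matroid from its lattice of cyclic flats.
\emph{Electron. J. Combin.}, 21(3):P3.47, 2014.

\bibitem{Edmonds}
J.~Edmonds.
Submodular functions, matroids, and certain polyhedra.
In \emph{Combinatorial Structures and Their Applications}, pages 69--87.
Gordon and Breach, 1970.

\bibitem{EtienneLasVergnas}
G.~Etienne and M.~Las~Vergnas.
External and internal elements of a matroid basis.
\emph{Discrete Math.}, 179:111--119, 1998.

\bibitem{FerroniSchroter}
L.~Ferroni and B.~Schr\"oter.
Valuative invariants for large classes of matroids.
arXiv:2208.04893.

\bibitem{Greene}
C.~Greene.
A rational-function identity related to the Murnaghan--Nakayama formula for the
characters of $S_n$.
\emph{J. Algebraic Combin.}, 1:235--255, 1992.

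\bibitem{Hampe}
S.~Hampe.
The intersection ring of matroids.
\emph{J. Combin. Theory Ser. B}, 122:578--614, 2017.

\bibitem{Hanely}
D.~Hanely, J.~L. Martin, D.~McGinnis, D.~Miyata, G.~D. Nasr,
A.~R. Vindas-Mel\'endez, and M.~Yin.
Ehrhart theory of paving and panhandle matroids.
arXiv:2201.12442.

\bibitem{Haws}
D.~C. Haws.
Volumes and tangent cones of matroid polytopes.
arXiv:1109.4453, 2011.

\bibitem{HeldKarp}
M.~Held and R.~M. Karp.
A dynamic programming approach to sequencing problems.
\emph{J. Soc. Indust. Appl. Math.}, 10:196--210, 1962.

\bibitem{IPZ}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{J. Comput. System Sci.}, 63:512--530, 2001.

\bibitem{JensenKorte}
P.~M. Jensen and B.~Korte.
Complexity of matroid property algorithms.
\emph{SIAM J. Comput.}, 11:184--190, 1982.

\bibitem{Khachiyan}
L.~Khachiyan.
On the complexity of approximating extremal determinants in matrices.
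\emph{J. Complexity}, 11:138--153, 1995.

\bibitem{Oxley}
J.~Oxley.
\emph{Matroid Theory}. Second edition, Oxford University Press, 2011.

\bibitem{Panzer}
E.~Panzer.
The Tutte polynomial determines the linear coefficient of the Ehrhart polynomial.
arXiv:2608.28585, 2026.

\bibitem{PatrascuWilliams}
M.~P\u{a}tra\c{s}cu and R.~Williams.
On the possibility of faster SAT algorithms.
In \emph{Proc. 21st ACM--SIAM Symposium on Discrete Algorithms}, pages
1065--1075, 2010.

\bibitem{Postnikov}
A.~Postnikov.
Permutohedra, associahedra, and beyond.
\emph{Int. Math. Res. Not.}, 2009(6):1026--1106, 2009.

\bibitem{Valiant}
L.~G. Valiant.
The complexity of computing the permanent.
\emph{Theoret. Comput. Sci.}, 8:189--201, 1979.

\end{thebibliography}

\end{document}
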